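\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\IM}{Im}
\newcommand{\id}{{\rm id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title[Images of arbitrary $\E$-derivations]{Images of arbitrary $\E$-derivations of bivariate polynomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field of characteristic zero. We decide, for every endomorphism $\phi$ of $K[x,y]$, whether the image of the $\E$-derivation $\id-\phi$ is a Mathieu subspace. It fails to be one exactly when $\phi$ has nonconstant Jacobian determinant and acts on some coordinate as an invertible affine map of infinite order. The locally finite case is due to Jia, Du and Tian. As a consequence, two statements on derivations that are equivalent to the plane Jacobian conjecture have true analogues for $\E$-derivations.
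\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field of characteristic $0$. The interest in images of derivations comes from the Jacobian conjecture. For $K[x,y]$, that conjecture is equivalent to each of the following statements (see \cite{EWZ} and \cite[Conjecture 9.8.2]{Now94}).
\begin{itemize}
\item[(J1)] If $D$ is a $K$-derivation of $K[x,y]$ with $\operatorname{div}D=0$ and $1\in\IM D$, then $\IM D$ is a Mathieu subspace.
\item[(J2)] Under the same hypotheses, $D$ is locally finite.
\end{itemize}
Without the hypothesis $1\in\IM D$, statement (J1) is false \cite{Sun}. Mathieu subspaces, also called Mathieu--Zhao subspaces, were defined by Zhao \cite{Zhao10}.

\begin{definition}
A subspace $M$ of a commutative $K$-algebra $R$ is a Mathieu subspace if the following holds. Whenever $f^m\in M$ for all $m\ge1$, every $g\in R$ satisfies $f^mg\in M$ for all sufficiently large $m$.
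\end{definition}

The discrete counterpart of a derivation is an \emph{$\E$-derivation}, that is, a map $\delta=\id-\phi$ with $\phi$ a $K$-algebra endomorphism. A linear map is \emph{locally finite} if every vector lies in a finite dimensional invariant subspace. Zhao's LFED conjecture \cite{Zhao18} asserts that locally finite derivations and $\E$-derivations have Mathieu subspaces as images. For $K[x,y]$ it was proved for derivations by van den Essen, Wright and Zhao \cite{EWZ}, and for $\E$-derivations by Jia, Du and Tian.

\begin{theorem}\label{thJDT}
\cite{JDT} Every locally finite $\E$-derivation of $K[x,y]$ has a Mathieu subspace as its image.
\end{theorem}

Linear $\E$-derivations in three variables are treated in \cite{TDJ}. In (J1) and (J2), however, local finiteness is a conclusion and not a hypothesis. So the question behind these results is what happens without it. For $K[x]$, the image of every $\E$-derivation is a Mathieu subspace \cite{Zhao17}. In general the hypothesis cannot simply be dropped \cite{Zhao18}. For instance, if $\phi(x)=x+1$ and $\phi(y)=y^2$, then $\IM\delta$ contains $1$ but not $y$.

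This paper answers the question for all $\E$-derivations of $K[x,y]$.

\begin{definition}\label{defexc}
An endomorphism of $K[x,y]$ is exceptional if it is conjugate, by an automorphism of $K[x,y]$, to an endomorphism
\[
x\mapsto ax+b,\qquad y\mapsto Q(x,y),
\]
where $a\in K^*$, $b\in K$, the map $x\mapsto ax+b$ has infinite order, and $\partial_yQ\notin K$.
\end{definition}

\begin{theorem}\label{thmain}
Let $\phi$ be any endomorphism of $K[x,y]$. Then $\IM(\id-\phi)$ is a Mathieu subspace of $K[x,y]$ if and only if $\phi$ is not exceptional.
\end{theorem}

The main step is the following more precise statement.

\begin{theorem}\label{thrad}
Let $\phi$ be an endomorphism of $K[x,y]$ that is neither locally finite nor exceptional, and let $f\in K[x,y]$. Then $f^m\in\IM(\id-\phi)$ for all large $m$ if and only if $\phi(f)=0$.
\end{theorem}

Write $J\phi$ for the Jacobian determinant of $\phi$. The condition $J\phi=1$ corresponds to $\operatorname{div}D=0$. So part (1) below contains the analogues of (J1) and (J2), and the first of these holds even without the hypothesis $1\in\IM\delta$. Part (2) is a counterpart of Cerveau's work on surjective derivations of $\C[x,y]$ \cite{Cer}.

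\begin{corollary}\label{corJ}
Let $\delta=\id-\phi$ be an $\E$-derivation of $K[x,y]$.
\begin{enumerate}
\item If $J\phi$ is constant, then $\IM\delta$ is a Mathieu subspace. If moreover $1\in\IM\delta$, then $\delta$ is locally finite.
\item $\delta$ is surjective if and only if $\delta$ is locally finite and $1\in\IM\delta$.
\end{enumerate}
\end{corollary}

We neither assume nor prove the plane Jacobian conjecture, so (J1) and (J2) themselves are not settled here. In three variables Corollary~\ref{corJ}(1) is false, as an example at the end of the paper shows. Our results in more than two variables are only partial (Lemma~\ref{lemper} and Corollary~\ref{corgen}).

The proof turns the conditions $f^m\in\IM\delta$ into a sequence of polynomials with $\phi(e_r)=e_r+fe_{r-1}$. We measure these polynomials with an eigenvaluation of Favre and Jonsson \cite{FJ07}. Their values are distinct but bounded. In the principal case we show that this forces $\phi$ to be birational, and then a theorem of Xie on periodic points \cite{Xie} applies.

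Section~2 sorts the endomorphisms of $\C[x,y]$ that are not locally finite into four classes. Section~3 handles the fourth class, which is the principal one. In Section~4 we treat the other classes, pass from $\C$ to $K$, and prove the results stated above.

\section{Classification of endomorphisms of $\C[x,y]$ that are not locally finite}

For an endomorphism $\phi$ of $K[x,y]$, put $\deg\phi=\max\{\deg\phi(x),\deg\phi(y)\}$. Local finiteness of $\id-\phi$, local finiteness of $\phi$, and boundedness of the sequence $\deg\phi^n$ are equivalent conditions. If $\phi$ is injective, its \emph{dynamical degree} is
\[
\lambda(\phi)=\lim_{n\to\infty}(\deg\phi^n)^{1/n}\ge1.
\]
It is invariant under conjugation.

Let $\V$ be the set of valuations $v:\C[x,y]\to\mathbb{R}\cup\{+\infty\}$ that vanish on $\C^*$ and satisfy $\min\{v(x),v(y)\}=-1$. Nonzero polynomials are allowed to have the value $+\infty$. The set $\V$ carries two functions, the \emph{skewness} $\alpha:\V\to[-\infty,1]$ and the \emph{thinness} $A:\V\to[-2,+\infty]$. Their properties are recalled after the next statement.

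\begin{theorem}\label{thclass}
Let $\phi$ be an endomorphism of $\C[x,y]$ that is not locally finite. After a conjugation, one of the following holds:
\begin{enumerate}
\item $\phi=\mu\nu$ for homomorphisms $\nu:\C[x,y]\to\C[z]$ and $\mu:\C[z]\to\C[x,y]$ with $\deg\nu\mu(z)\ge2$;\label{c1}
\item $\phi(x)$ is a nonconstant polynomial in $x$, and $\deg_y\phi(y)\ge2$;\label{c2}
\item $\phi(x)=ax+b$ and $\phi(y)=p(x)y+q(x)$, where $a\neq0$ and $\deg p\ge1$;\label{c3}
\item $\phi$ is injective, $\lambda=\lambda(\phi)>1$, and there is $v\in\V$ with $v\circ\phi=\lambda v$, $\alpha(v)\ge0$, $A(v)\le0$, and $v(P)<0$ for every nonconstant polynomial $P$.\label{c4}
\end{enumerate}
\end{theorem}

For injective $\phi$, this is a rearrangement of results of Favre and Jonsson. We state everything that we use from their work. The following facts are from \cite[Appendix A]{FJ07}; see also \cite[\S\S1--2]{FJ11}. Write $v\le w$ if $v(P)\le w(P)$ for all $P$.

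\begin{itemize}
\item[(V1)] Any $v,w\in\V$ have an infimum $v\wedge w$, and the elements below a given one are totally ordered. Each element of $\V$ is divisorial, irrational, infinitely singular, or a curve valuation. Those of the last two types are maximal. A divisorial valuation has a discrete value group. An infinitely singular one is a valuation of $\C(x,y)$ with residue field $\C$ and value group contained in $\mathbb{Q}$.
\item[(V2)] The function $\alpha$ is strictly decreasing. It is irrational at irrational valuations and equals $-\infty$ at curve valuations. Moreover, $A\ge-1-\alpha$.
\item[(V3)] For each nonconstant $P$ there are finitely many curve valuations $c_i$ and numbers $m_i>0$ with $\sum m_i=\deg P$, such that
\[
-v(P)=\sum_i m_i\,\alpha(v\wedge c_i)\quad\text{for all }v\in\V.
\]
In particular, $-v(P)\ge\alpha(v)\deg P$.
\item[(V4)] A divisorial $v\in\V$ with $\alpha(v)=0$ and $A(v)\le0$ is a rational pencil valuation. That is, $v\circ\sigma$ is a positive multiple of $-\deg_y$ for some automorphism $\sigma$ of $\C[x,y]$.
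\end{itemize}

Now let $\phi$ be injective and let $\lambda=\lambda(\phi)$. The next three facts are from \cite[Theorem A$'$ and \S7]{FJ07}.

\begin{itemize}
\item[(D1)] There is $v\in\V$ with $v\circ\phi=\lambda v$, $\alpha(v)\ge0$ and $A(v)\le0$.
\item[(D2)] If $v,w\in\V$ and $w\circ\phi=cv$ with $c>0$, then $A(w)+w(J\phi)=cA(v)$.
\item[(D3)] If the sequence $\lambda^{-n}\deg\phi^n$ is unbounded, then $\phi$ is conjugate to an endomorphism that maps $x$ into $\C[x]$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thclass}]
Suppose first that $\phi$ is not injective. We factor $\phi$ as in \cite[Section 2]{JDT}. Since $J\phi=0$, there are $u\in\C[x,y]$ and $h_1,h_2\in\C[z]$ with $\phi(x)=h_1(u)$ and $\phi(y)=h_2(u)$ \cite[Theorem 1.4]{Now88}. Define $\mu(z)=u$, $\nu(x)=h_1$ and $\nu(y)=h_2$. Then $\phi^{n+1}=\mu(\nu\mu)^n\nu$ for all $n\ge0$. If $\deg\nu\mu(z)\le1$, then $\deg\phi^n$ is bounded, contrary to the hypothesis. So (\ref{c1}) holds.

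Suppose next that $\phi$ is injective and $\lambda=1$. By (D3), we may assume that $\phi(x)\in\C[x]$. The numbers $\deg\phi(x)$ and $\deg_y\phi(y)$ are positive by injectivity. They are at most $\lambda$, so both equal $1$. Thus $\phi(x)=ax+b$ and $\phi(y)=p(x)y+q(x)$. If $p$ were constant, $\deg\phi^n$ would be bounded. So (\ref{c3}) holds.

Finally, suppose that $\phi$ is injective and $\lambda>1$. Take $v$ as in (D1). By (V3), $v(P)\le0$ for all $P\ne0$. So either (\ref{c4}) holds, or $v(P)=0$ for some nonconstant $P$.

In the latter case $\sum m_i\alpha(v\wedge c_i)=0$, while $\alpha(v\wedge c_i)\ge\alpha(v)\ge0$ for each $i$. Hence $\alpha(v)=0$ and $v\wedge c_i=v$. As $\alpha(c_i)=-\infty$, we get $v<c_i$. So $v$ is neither maximal nor irrational, and therefore it is divisorial. Take $\sigma$ as in (V4), and replace $\phi$ by $\sigma^{-1}\phi\sigma$. Then $\deg_y\phi(g)=\lambda\deg_yg$ for all $g\neq0$. Taking $g=x$ and $g=y$ gives (\ref{c2}).
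\end{proof}

\section{Theorem~\ref{thrad} for endomorphisms of class \ref{thclass}(\ref{c4})}

We begin with three lemmas that hold in any number of variables. Throughout, $\delta=\id-\phi$. The first lemma is the usual obstruction that periodic orbits present to a cohomological equation.

\begin{lemma}\label{lemper}
Let $F$ be a polynomial self-map of $K^n$, and let $\phi(g)=g\circ F$. If $f^m\in\IM\delta$ for all $m\ge1$, then $f$ vanishes at every periodic point of $F$.
\end{lemma}

\begin{proof}
Suppose that $F^N(\xi)=\xi$. The linear form $g\mapsto\sum_{k=0}^{N-1}g(F^k(\xi))$ vanishes on $\IM\delta$. So all power sums of positive degree of the $N$ numbers $f(F^k(\xi))$ are zero. By Newton's identities, these numbers are zero.
\end{proof}

The second lemma is a form of the identity of Spitzer and Baxter \cite{Bax}.

\begin{lemma}\label{leme}
Let $\phi$ be an endomorphism of a commutative $K$-algebra $R$. Suppose that $f^m\in\IM\delta$ for all $m\ge1$. Then there are $e_0=1,e_1,e_2,\ldots\in R$ such that
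\begin{equation}\label{eqe}
\phi(e_r)-e_r=fe_{r-1}\quad\text{for all }r\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Write $f^m=\phi(g_m)-g_m$, and let $\phi$ act on the coefficients of $R[[t]]$. Put
\[
E=\sum_{r\ge0}e_rt^r=\exp\Big(\sum_{m\ge1}\frac{(-1)^{m-1}}{m}\,g_mt^m\Big).
\]
Then $\phi(E)=E\exp(\log(1+tf))=(1+tf)E$. Now compare coefficients.
\end{proof}

By a \emph{degree function} on a $K$-domain $R$ we mean a map $d:R\setminus\{0\}\to\mathbb{R}_{\ge0}$ such that $-d$ is a valuation vanishing on $K^*$. We put $d(0)=-\infty$.

\begin{lemma}\label{lemdeg}
Let $d$ be a degree function on a $K$-domain $R$. Let $\phi$ be an injective endomorphism of $R$ with $d\circ\phi=\lambda d$, where $\lambda>1$.
\begin{enumerate}
\item If $d(g)>0$, then $d(\delta g)=\lambda d(g)$. If $d(g)\le0$, then $d(\delta g)\le0$.
\item Suppose that $f^m\in\IM\delta$ for all $m\ge1$, and that $d(f)>0$. Then the elements of Lemma~\ref{leme} satisfy
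\begin{equation}\label{eqd}
d(e_r)=d(f)\,(\lambda^{-1}+\lambda^{-2}+\dots+\lambda^{-r}).
\end{equation}
In particular, the $e_r$ are linearly independent, the sequence $d(e_r)$ is bounded, and the value group of $d$ is not discrete.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $d(g-h)\le\max\{d(g),d(h)\}$, with equality when $d(g)\neq d(h)$.

For (2), we use induction on $r$, starting from $d(e_0)=0$. By \eqref{eqe},
\[
d(\delta e_r)=d(f)+d(e_{r-1})>0.
\]
So (1) gives $\lambda d(e_r)=d(f)+d(e_{r-1})$, which proves \eqref{eqd}. Nonzero elements of distinct degrees are linearly independent. The value group contains $d(f)\lambda^{-r}$ for every $r$, so it is not discrete.
\end{proof}

This already settles a general endomorphism of given degree in any number of variables. The case $n=1$ is due to Zhao \cite{Zhao17}.

\begin{corollary}\label{corgen}
Let $\phi$ be an endomorphism of $K[x_1,\dots,x_n]$. Suppose that the $\phi(x_i)$ have a common degree $\lambda\ge2$ and algebraically independent leading forms. If $f^m\in\IM\delta$ for all $m\ge1$, then $f=0$. In particular, $\IM\delta$ is a Mathieu subspace.
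\end{corollary}

\begin{proof}
We have $\deg\circ\,\phi=\lambda\deg$, so $f$ is constant by Lemma~\ref{lemdeg}(2). Write $f=\delta(g)$. Then $g$ is constant by Lemma~\ref{lemdeg}(1), so $f=0$.
\end{proof}

An eigenvaluation need not be discrete, and infinitely many independent polynomials may have bounded value under it. The next lemma shows that a second valuation restores control of the degree.

\begin{lemma}\label{lemtwo}
Let $v$ be a maximal element of $\V$ with $\alpha(v)=0$. Let $w\in\V$ satisfy $w\neq v$ and $\alpha(w)>-\infty$. Then there are $M\ge0$ and $\beta>0$ such that
\[
-Mv(P)-w(P)\ge\beta\deg P\quad\text{for all nonconstant }P\in\C[x,y].
\]
\end{lemma}

\begin{proof}
Put $u=v\wedge w$. Since $v$ is maximal and $w\neq v$, we have $u<v$. So $\beta=\alpha(u)$ is positive. Choose $M\ge0$ with $M\beta+\alpha(w)\ge\beta$. By (V3), it suffices to show that every curve valuation $c$ satisfies
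\begin{equation}\label{eqtwo}
M\alpha(v\wedge c)+\alpha(w\wedge c)\ge\beta.
\end{equation}
The elements $v\wedge c$ and $u$ lie below $v$, so they are comparable.

Suppose first that $v\wedge c\le u$. Then $\alpha(v\wedge c)\ge\beta$. Since $\alpha(w\wedge c)\ge\alpha(w)$, we obtain \eqref{eqtwo}.

Suppose next that $v\wedge c>u$. The elements $v\wedge c$ and $w\wedge c$ lie below $c$, so they are comparable. The inequality $v\wedge c\le w\wedge c$ would give $v\wedge c\le u$. Hence $w\wedge c\le v\wedge c\le v$, and so $w\wedge c\le u$. Thus $\alpha(w\wedge c)\ge\beta$. Since $\alpha(v\wedge c)\ge0$, we again obtain \eqref{eqtwo}.
\end{proof}

\begin{theorem}\label{thfour}
Let $\phi$ be as in Theorem~\ref{thclass}(\ref{c4}). If $f^m\in\IM\delta$ for all $m\ge1$, then $f=0$.
\end{theorem}

\begin{proof}
Suppose that $f\neq0$. The map $d=-v$ is a degree function with $d\circ\phi=\lambda d$, and it is positive on nonconstant polynomials. Write $f=\delta(g)$. Then $g$ is nonconstant, so $d(f)>0$ by Lemma~\ref{lemdeg}(1).

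Let $e_r$ be as in Lemma~\ref{lemdeg}(2). The sequences $e_r$ and $\phi(e_r)$ are both linearly independent. So both have unbounded total degree, although $v$ is bounded on both. Let $\Gamma$ be the value group of $v$ on $L=\C(x,y)$.

\emph{Step 1: $v$ is infinitely singular and $\alpha(v)=0$.}
By (V3), $d(e_r)\ge\alpha(v)\deg e_r$ for $r\ge1$. Hence $\alpha(v)=0$. By (V2), $v$ is neither irrational nor a curve valuation. It is not divisorial, because $\Gamma$ is not discrete. So $v$ is infinitely singular. By (V1), it is maximal, its residue field is $\C$, and $\Gamma\subseteq\mathbb{Q}$.

\emph{Step 2: $\lambda\Gamma=\Gamma$.}
From $v\circ\phi=\lambda v$ we get $\lambda\Gamma\subseteq\Gamma$. In particular, $\lambda$ is rational. Let $S=\Z[\lambda^{-1}]\subseteq\mathbb{Q}$. By \eqref{eqd}, $d(f)S\subseteq\Gamma$.

Take any $\gamma\in\Gamma$. There is a positive integer $N$ with $N\gamma\in d(f)\Z$, and then $N\gamma S\subseteq\Gamma$. The ring $S$ is a localization of $\Z$. So $S/NS$ is a localization of the finite ring $\Z/N\Z$, and hence a quotient of it. Thus $S=\Z+NS$, and $\gamma S\subseteq\Gamma$. In particular, $\lambda^{-1}\gamma\in\Gamma$.

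\emph{Step 3: $v$ is the only extension to $L$ of its restriction to $L'=\C(\phi(x),\phi(y))$.}
The extension $L/L'$ is finite, so any such extension $w'$ can be taken to be real valued. It satisfies $w'\circ\phi=\lambda v$. Hence $w'$ is negative on $\phi(x)$ or on $\phi(y)$, and so it is negative on $x$ or on $y$. Therefore $w'=cw$ for some $c>0$ and $w\in\V$.

Now $w\circ\phi=(\lambda/c)v$. By (D2),
\[
A(w)=(\lambda/c)A(v)-w(J\phi)<+\infty,
\]
so $\alpha(w)>-\infty$ by (V2). If $w\neq v$, then Lemma~\ref{lemtwo} gives
\[
\beta\deg\phi(e_r)\le-Mv(\phi(e_r))-w(\phi(e_r))=\lambda\,(M+c^{-1})\,d(e_r)
\]
for all $r\ge1$. This is impossible, because the right side is bounded and the left side is not. So $w=v$. Then $c=1$ and $w'=v$.

\emph{Step 4: $L'=L$.}
In residue characteristic $0$, the degree of a finite extension is the sum, over all extensions of a given valuation, of the products of ramification index and residue degree \cite[Ch.~VI, \S12]{ZS}. By Step 3, this sum has a single term. The value group of $v$ on $L'$ is $\lambda\Gamma$, so the ramification index is $1$ by Step 2. The residue degree is $1$ by Step 1. Hence $[L:L']=1$.

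Thus $F=(\phi(x),\phi(y))$ is a birational map of the plane with dynamical degree $\lambda>1$. By \cite[Theorem 1.1]{Xie}, a birational map of a smooth complex projective surface with dynamical degree greater than $1$ has a Zariski dense set of periodic points whose orbits avoid the points of indeterminacy. Those lying in $\C^2$ are periodic points of the polynomial map $F$, and they are still Zariski dense. So $f=0$ by Lemma~\ref{lemper}, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thmain}}

Forms (\ref{c2}) and (\ref{c3}) of Theorem~\ref{thclass} make sense over $K$. The endomorphism displayed in Definition~\ref{defexc} has one of these two forms, so we study them first. Call a polynomial $g$ \emph{$\phi$-finite} if the $\phi^i(g)$ span a finite dimensional space.

\begin{lemma}\label{lemskew}
Let $\phi$ be an endomorphism of $K[x,y]$ of the form \ref{thclass}(\ref{c2}) or \ref{thclass}(\ref{c3}).
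\begin{enumerate}
\item If $g\notin K[x]$, then $\delta(g)\notin K[x]$, and $g$ is not $\phi$-finite.
\item If $f^m\in\IM\delta$ for all $m\ge1$, then $f^m\in\delta(K[x])$ for all $m\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the form (\ref{c2}), $\phi$ is injective and multiplies $\deg_y$ by $\deg_y\phi(y)\ge2$. Both assertions then follow from Lemma~\ref{lemdeg} with $d=\deg_y$.

Consider the form (\ref{c3}), and put $s=\deg p\ge1$. For $g\neq0$, let $\ell(g)\in K[x]$ be the coefficient of the highest power of $y$ in $g$. Suppose that $k=\deg_yg\ge1$. Then $\deg_y\phi(g)=k$ and $\ell(\phi g)=p^k\phi(\ell(g))$. This coefficient has degree $\deg\ell(g)+ks$, so $g$ is not $\phi$-finite. It also follows that
\begin{equation}\label{eqlead}
\begin{gathered}
\deg_y\delta(g)=k,\qquad \ell(\delta g)=\ell(g)-p^k\phi(\ell(g)),\\
\deg\ell(\delta g)=\deg\ell(g)+ks.
\end{gathered}
\end{equation}
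This proves (1).

In view of (1), for (2) it suffices to show that $f\in K[x]$. Suppose that $k=\deg_yf\ge1$, and take $e_r$ as in Lemma~\ref{leme}. Note that $\delta(K[x])\subseteq K[x]$. By \eqref{eqe}, \eqref{eqlead} and induction on $r$, we have $e_r\neq0$, $\deg_ye_r=rk$, and
\[
\deg\ell(e_r)+rks=\deg\ell(f)+\deg\ell(e_{r-1}).
\]
Hence $\deg\ell(e_r)=r\deg\ell(f)-ks\,r(r+1)/2$. This is negative for large $r$, which is absurd.
\end{proof}

\begin{lemma}\label{lemexc}
If $\phi$ is exceptional, then $\IM\delta$ is not a Mathieu subspace.
\end{lemma}

\begin{proof}
We may assume that $\phi$ has the form in Definition~\ref{defexc}. After an affine change of $x$, either $\phi(x)=x+1$, or $\phi(x)=ax$ where $a\in K^*$ is not a root of unity. Put $f=1$ in the first case and $f=x$ in the second. Then $f^m\in\IM\delta$ for all $m\ge1$.

Suppose that $\deg_yQ\ge2$. By Lemma~\ref{lemdeg}(1), no element of $\IM\delta$ has degree $1$ in $y$. So $f^my\notin\IM\delta$ for all $m$.

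It remains to treat $Q=p(x)y+q(x)$ with $s=\deg p\ge1$. By \eqref{eqlead}, $y\notin\IM\delta$. This settles the case $f=1$.

Let $\phi(x)=ax$, and suppose that $x^my^2\in\IM\delta$ for all $m\ge N$. Define
\[
\Theta:K[x]\to K[x],\qquad\Theta(h)=h(x)-p(x)^2h(ax).
\]
This map raises degrees by exactly $2s$, so its cokernel has dimension $2s\ge2$. By \eqref{eqlead}, $x^NK[x]\subseteq\IM\Theta$. So $\Theta$ has the same cokernel as the map it induces on $K[x]/x^NK[x]$. The induced map is triangular, with diagonal entries $1-p(0)^2a^i$ for $0\le i<N$. At most one of these is zero, because $a$ is not a root of unity. So the cokernel has dimension at most $1$, a contradiction.
\end{proof}

The last lemma allows us to pass between $K$ and $\C$.

\begin{lemma}\label{lemdesc}
Let $K_0$ be a subfield of $\C$, and let $\phi$ be an endomorphism of $K_0[x,y]$. If $\phi$ is exceptional over $\C$, then it is exceptional over $K_0$.
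\end{lemma}

\begin{proof}
Choose coordinates $X,Y$ of $\C[x,y]$ in which $\phi$ has the form of Definition~\ref{defexc}. By Lemma~\ref{lemskew}(1), the set of $\phi$-finite elements of $\C[x,y]$ is $\C[X]$.

View $K_0[x,y]$ as a $K_0[t]$-module, with $t$ acting as $\phi$. Its $\phi$-finite elements form the torsion submodule $T$. The quotient by $T$ is torsion free, hence flat, and it remains flat after base change to $\C[t]$. Therefore $\C\otimes_{K_0}T=\C[X]$. Comparing the subspaces of total degree at most $\deg X$, we see that $T$ contains an element $cX+c'$ with $c\neq0$. So we may assume that $X\in K_0[x,y]$.

The equation $\det\partial(X,Y_0)/\partial(x,y)=1$ is linear in $Y_0$ and has a solution over $\C$. So it has a solution $Y_0\in K_0[x,y]$. Every solution has the form $c''Y+h(X)$ with $c''\in\C^*$. Hence $\C[X,Y_0]=\C[x,y]$, and so $K_0[X,Y_0]=K_0[x,y]$. In the coordinates $X,Y_0$, the endomorphism $\phi$ still has the required form.
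\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrad}]
If $\phi(g)=0$, then $g=\delta(g)$. So the ideal $\ker\phi$ is contained in $\IM\delta$, which gives one implication.

Conversely, suppose that $f^m\in\IM\delta$ for all large $m$. Since $\ker\phi$ is prime, we may replace $f$ by a power. So we assume that $f^m\in\IM\delta$ for all $m\ge1$.

Let $K_0\subseteq K$ be the field generated by the coefficients of $f$, $\phi(x)$ and $\phi(y)$. Each equation $\delta(g)=f^m$ is linear in $g$, so it has a solution over $K_0$. Embed $K_0$ in $\C$. Over $\C$, the endomorphism $\phi$ is not locally finite, because the degrees $\deg\phi^n$ are unchanged. It is not exceptional, by Lemma~\ref{lemdesc}. So we may assume that $K=\C$, and that $\phi$ belongs to one of the classes of Theorem~\ref{thclass}.

Case (\ref{c1}). Put $\psi=\nu\mu$. Since $\nu\phi=\psi\nu$, all positive powers of $\nu(f)$ lie in $\IM(\id-\psi)$. By Corollary~\ref{corgen}, $\nu(f)=0$. Hence $\phi(f)=0$.

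Cases (\ref{c2}) and (\ref{c3}). By Lemma~\ref{lemskew}(2), all positive powers of $f$ lie in $\delta(\C[x])$. If $\deg\phi(x)\ge2$, then $f=0$ by Corollary~\ref{corgen}. Otherwise $\phi(x)=ax+b$, and this affine map has finite order because $\phi$ is not exceptional. Then every point of the line is periodic, and $f=0$ by Lemma~\ref{lemper}.

Case (\ref{c4}). Here $f=0$ by Theorem~\ref{thfour}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmain}]
If $\phi$ is exceptional, apply Lemma~\ref{lemexc}. If $\phi$ is locally finite, apply Theorem~\ref{thJDT}. In the remaining case, suppose that $f^m\in\IM\delta$ for all $m\ge1$. By Theorem~\ref{thrad}, $f\in\ker\phi$. So $f^mg\in\ker\phi\subseteq\IM\delta$ for all $g$ and all $m\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corJ}]
Since $\phi(1)=1$, Theorem~\ref{thrad} shows that if $1\in\IM\delta$, then $\phi$ is locally finite or exceptional.

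(1) Having a constant Jacobian determinant is invariant under conjugation. The endomorphism in Definition~\ref{defexc} has Jacobian determinant $a\,\partial_yQ\notin K$. So $\phi$ is not exceptional, and both assertions follow.

(2) If $\delta$ is surjective, then $\IM\delta$ is a Mathieu subspace containing $1$. So $\phi$ is not exceptional, and hence it is locally finite. The converse follows from Theorem~\ref{thJDT}, because a Mathieu subspace containing $1$ is the whole algebra.
\end{proof}

Finally, we show that Corollary~\ref{corJ}(1) fails in three variables. Define an automorphism of $K[x,y,z]$ by
\[
\phi(x)=x+1,\qquad\phi(y)=z,\qquad\phi(z)=xz-y.
\]
Then $J\phi=1$ and $1=\delta(-x)$. Suppose that $z\in\IM\delta$. Since $\phi$ preserves the grading by degree in $y$ and $z$, we can write $z=\delta(h_1y+h_2z)$ with $h_1,h_2\in K[x]$. Comparing coefficients gives $h_1(x)=-h_2(x+1)$ and
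\[
h_2(x)+h_2(x+2)-x\,h_2(x+1)=1.
\]
This is impossible for reasons of degree. So $\IM\delta$ is a proper subspace containing $1$, and it is not a Mathieu subspace.

\end{document}
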